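# Elementary proofs of the Fino–Ugarte theorems on generalized Gauduchon metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Ugarte proved a rigidity theorem for conformally balanced first Gauduchon metrics, and an existence theorem for first Gauduchon metrics on six-dimensional nilmanifolds with no SKT metric. We prove the rigidity theorem by one application of Stokes' theorem. We prove the existence theorem, previously obtained through nonlinear elliptic theory, by writing the metric in closed form.

## 1. Results and earlier proofs

We identify a Hermitian metric with its positive $(1,1)$-form $\Omega$. In complex dimension $n$, it is

- *balanced* if $d\Omega^{n-1}=0$;
- *SKT* if $\partial\bar\partial\Omega=0$;
- *astheno-Kähler* if $\partial\bar\partial\Omega^{n-2}=0$;
- *$k$-th Gauduchon* if $\partial\bar\partial\Omega^k\wedge\Omega^{n-k-1}=0$.

It is *conformally balanced* if its Lee form is exact, that is, $d\Omega^{n-1}=du\wedge\Omega^{n-1}$ for a real function $u$. This says that $e^{-u/(n-1)}\Omega$ is balanced.

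The paper [FU] has two principal theorems, and we prove both. The first is [FU, Theorem 2.5]. It assumes $k=1$ and a holonomy condition; we prove the stronger form due to Ivanov and Papadopoulos [IP].

**Theorem A (rigidity).** *Let $M$ be a compact complex manifold of dimension $n\ge3$, and let $1\le k\le n-2$. Every conformally balanced $k$-th Gauduchon metric on $M$ is Kähler. If its Bismut connection has (restricted) holonomy in $SU(n)$, it is therefore Calabi–Yau.*

The second is [FU, Theorem 3.6]. It concerns the Lie algebras with $de^1=\dots=de^4=0$ and the following remaining structure equations.

| | $\mathfrak h_2$ | $\mathfrak h_3$ | $\mathfrak h_4$ | $\mathfrak h_5$ |
|---|---|---|---|---|
| $de^5$ | $e^{12}$ | $0$ | $e^{12}$ | $e^{13}-e^{24}$ |
| $de^6$ | $e^{34}$ | $e^{12}+e^{34}$ | $e^{14}+e^{23}$ | $e^{14}+e^{23}$ |

**Theorem B (existence).** *Let $M=\Gamma\backslash G$ be any compact nilmanifold with Lie algebra $\mathfrak h_2,\mathfrak h_3,\mathfrak h_4$ or $\mathfrak h_5$. Then $M$ has an invariant complex structure which admits a non-invariant first Gauduchon metric and admits no SKT metric.*

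The other two theorems of [FU] are criteria for Sasakian products and circle bundles. For completeness, Section 4 derives them from the formula used for Theorem B.

### Earlier proofs

The proof of rigidity in [FU] uses a trace formula for the torsion, a comparison of the Chern and Bismut Ricci forms, a vanishing theorem for plurigenera, and a holomorphic volume form.

Ivanov and Papadopoulos [IP, Theorem 1.3] removed the holonomy assumption. They use torsion trace formulas and the conformal invariance of the sign of the constant $\gamma_k$ of Fu, Wang and Wu [FWW]. That constant is defined by solving an elliptic equation. Liu and Yang [LY, Corollary 5.4] gave another proof within their study of Hermitian curvature and torsion identities. Like [IP] and the present note, they pass to the balanced metric in the conformal class.

For astheno-Kähler metrics with a holomorphic volume form, Phong, Picard and Zhang [PPZ, Corollary 1] use a curvature computation and the maximum principle. For a metric that is itself both balanced and SKT, Popovici [P, Proposition 1.1] gave a short proof based on the primitivity of $\partial\Omega$.

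The only proof of Theorem B that I know is the original one. It uses the classification of invariant complex structures to find a metric with $\gamma_1<0$. It then takes three results from [FWW]: the solvability of a semilinear equation, the continuous dependence of $\gamma_1$ on the metric, and the existence of a metric with $\gamma_1>0$. The intermediate value theorem yields a first Gauduchon metric, which is not explicit. SKT metrics are excluded by symmetrization.

### What is new

The statements of Theorems A and B are known. The contributions are the following.

1. **Theorem A follows from the single integral (2).** It shows simultaneously that the balanced metric is closed and that the conformal factor is constant. The proof that the metric is Kähler uses no connection, curvature, adjoint operator, elliptic equation or maximum principle. It combines the primitivity argument of [P] with an exponential weight that appears in the positivity criteria of [FWW, Section 5].

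2. **Theorem B follows from the explicit metric (6).** Its coefficients are trigonometric polynomials in one real variable, and it is verified by differentiation. To my knowledge this formula is new. It removes all the analysis, the classification and the symmetrization from the proof.

No result of these earlier papers is assumed below.

## 2. Proof of Theorem A

We need one fact of linear algebra, a case of the pointwise Hodge–Riemann relations. We include its proof.

**Lemma.** *Let $\beta$ be a positive $(1,1)$-form on $\mathbb C^n$, $n\ge3$, and let $\sigma$ be a $(2,1)$-form with $\sigma\wedge\beta^{n-2}=0$. Then*
$$
i\sigma\wedge\bar\sigma\wedge\beta^{n-3}\le0,\quad\text{with equality only if }\sigma=0. \tag{1}
$$

*Proof.* Choose a basis with $\beta=\sum\beta_j$, where $\beta_j=i\varepsilon^j\wedge\bar\varepsilon^j$, and write
$$
\sigma=\sum_{p<q,\ r\ne p,q}a_{pqr}\,\varepsilon^p\wedge\varepsilon^q\wedge\bar\varepsilon^r+\sum_{p\ne q}b_{pq}\,\varepsilon^p\wedge\beta_q .
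$$
Put $b_{pp}=0$. The hypothesis says that $\sum_q b_{pq}=0$ for each $p$. A monomial of type $(3,3)$ survives multiplication by $\beta^{n-3}$ only if it is a multiple of some $\beta_p\wedge\beta_q\wedge\beta_r$. Hence
$$
\frac{i\sigma\wedge\bar\sigma\wedge\beta^{n-3}}{(n-3)!\,\beta_1\wedge\dots\wedge\beta_n}
=-\sum|a_{pqr}|^2+\sum_p\sum_{q\ne r}b_{pq}\bar b_{pr}
=-\sum|a_{pqr}|^2-\sum|b_{pq}|^2. \qquad\square
$$

**Proof of Theorem A.** Write $\Omega=e^{f/k}\beta$ with $\beta$ balanced, and put $m=n-k-1\ge1$. The hypotheses become
$$
\partial\beta\wedge\beta^{n-2}=0,\qquad \beta^m\wedge\partial\bar\partial(e^f\beta^k)=0 .
$$
Apply Stokes' theorem to the $(n-1,n)$-form $i\,e^{-f}\beta^m\wedge\bar\partial(e^f\beta^k)$. By the second hypothesis,
$$
\begin{aligned}
0&=\int_M i\,\partial(e^{-f}\beta^m)\wedge\bar\partial(e^f\beta^k)\\
&=\int_M i\,(m\,\partial\beta-\partial f\wedge\beta)\wedge(k\,\bar\partial\beta+\bar\partial f\wedge\beta)\wedge\beta^{n-3}\\
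&=\int_M\Big(km\; i\,\partial\beta\wedge\bar\partial\beta\wedge\beta^{n-3}\;-\;i\,\partial f\wedge\bar\partial f\wedge\beta^{n-1}\Big).
\end{aligned}\tag{2}
$$
The mixed terms vanish because they contain $\partial\beta\wedge\beta^{n-2}$ or its conjugate.

The first term of the last integrand is nonpositive by (1). The second is a negative constant times $|df|^2\beta^n$. Both must therefore vanish, so $\partial\beta=0$ and $df=0$. Thus $d\Omega=0$.

For a Kähler metric the Bismut connection is the Levi-Civita connection, which gives the last assertion. $\square$

## 3. Proof of Theorem B

Let $\tau$ be a $(1,0)$-form on a complex manifold, and put $P=\partial\tau$ and $Q=\bar\partial\tau$. Applying $\partial$ to $\bar\partial(\tau\wedge\bar\tau)=Q\wedge\bar\tau-\tau\wedge\bar P$ gives
$$
i\partial\bar\partial(i\tau\wedge\bar\tau)=P\wedge\bar P-Q\wedge\bar Q-\partial Q\wedge\bar\tau-\tau\wedge\partial\bar P. \tag{3}
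$$

We use metrics of the form "base metric $+\,i\tau\wedge\bar\tau$", as is usual on torus bundles [GP]. For an invariant $\tau$, the form $P\wedge\bar P-Q\wedge\bar Q$ will be constant and negative. Adding one Fourier mode to $\tau$ cancels this constant. The error is again a single real Fourier mode, which we absorb into the base metric.

### Step 1. The complex structure

Declare the following forms to be of type $(1,0)$. We write $\phi^{1\bar2}=\phi^1\wedge\bar\phi^2$, and so on. The row for $\mathfrak h_4$ comes from [FU, Example 3.7].

| | $\phi^1$ | $\phi^2$ | $\phi^3$ | $d\phi^3$ |
|---|---|---|---|---|
| $\mathfrak h_2$ | $e^1+ie^2$ | $e^3+ie^4$ | $-2i(e^5+(1+i)e^6)$ | $\phi^{1\bar1}+(1+i)\phi^{2\bar2}$ |
| $\mathfrak h_3$ | $e^1+ie^2$ | $e^3+ie^4$ | $2(e^5-ie^6)$ | $\phi^{1\bar1}+\phi^{2\bar2}$ |
| $\mathfrak h_4$ | $e^1+ie^4$ | $e^2+\frac i2(e^3-e^4)$ | $2(e^5-ie^6)$ | $\phi^{12}+\phi^{1\bar1}+\phi^{1\bar2}+2\phi^{2\bar2}$ |
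| $\mathfrak h_5$ | $e^1+i(e^2+e^4)$ | $e^2+ie^3$ | $-2(e^5+2ie^6)$ | $2i\phi^{12}+2\phi^{1\bar1}+i\phi^{1\bar2}-i\phi^{2\bar1}+2\phi^{2\bar2}$ |

The last column follows by substitution. Since $d\phi^1=d\phi^2=0$ and $d\phi^3$ has no $(0,2)$-part, each structure is integrable.

Put $V=i\phi^{1\bar1}\wedge i\phi^{2\bar2}$. For a form $F=P+Q$ with
$$
P=R\,\phi^{12},\qquad Q=A\,\phi^{1\bar1}+B\,\phi^{1\bar2}+C\,\phi^{2\bar1}+D\,\phi^{2\bar2},
$$
we have
$$
P\wedge\bar P-Q\wedge\bar Q=q(F)\,V,\qquad q(F)=|R|^2+|B|^2+|C|^2-2\operatorname{Re}(A\bar D). \tag{4}
$$
In every row of the table, $q(d\phi^3)=-2$. The coefficients of $d\phi^3$ are constant, so (3) gives
$$
i\partial\bar\partial(i\phi^{3\bar3})=-2V. \tag{5}
$$

### Step 2. There is no SKT metric

This is the standard positivity obstruction. For any Hermitian metric $\Omega$ on $M$, integration by parts and (5) give
$$
\int_M i\partial\bar\partial\Omega\wedge i\phi^{3\bar3}=-2\int_M\Omega\wedge V<0 .
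$$
Hence $\partial\bar\partial\Omega\ne0$.

### Step 3. The first Gauduchon metric

In each of the four algebras, the centre is spanned by $e_5,e_6$. A lattice in a simply connected nilpotent Lie group projects to a lattice in the quotient by the centre [R, Chapter II]. So $M$ fibres holomorphically over a torus $T=\mathbb C^2/\Lambda$, and $\phi^1,\phi^2$ are pulled back from a basis of constant $(1,0)$-forms on $T$. We omit pullbacks from the notation.

Take any nontrivial character $\chi:T\to S^1$. Every nonzero real linear function on $\mathbb C^2$ has the form $z+\bar z$ with $z$ complex linear. We can therefore choose complex linear coordinates $z,w$ such that
$$
\chi=e^{i(z+\bar z)},\qquad dz\wedge dw=\phi^1\wedge\phi^2 .
$$
Replace $\phi^1,\phi^2$ by $dz,dw$. This changes neither $V$ nor $q$. Let $R,A,B,C,D$ now be the constant coefficients of $d\phi^3$ in this basis. Set
$$
\tau=\phi^3+\chi\,dw,\qquad \ell=2\operatorname{Re}\big(i\chi(\bar R-\bar C)\big),
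$$
choose a constant $K>2|R-C|$, and define
$$
\boxed{\ \Omega=i\,dz\wedge d\bar z+(K+\ell)\,i\,dw\wedge d\bar w+i\,\tau\wedge\bar\tau.\ } \tag{6}
$$
This is a Hermitian metric on $M$, because $dz,dw,\tau$ is a global $(1,0)$-coframe and $K+\ell>0$. It is not invariant, since its coefficient of $\phi^3\wedge d\bar w$ is the nonconstant function $i\bar\chi$.

We check that it is first Gauduchon. The form
$$
d\tau=d\phi^3+i\chi\,dz\wedge dw-i\chi\,dw\wedge d\bar z
$$
is pulled back from $T$. It is obtained from $d\phi^3$ by replacing $R$ with $R+i\chi$ and $C$ with $C-i\chi$. Since $|\chi|=1$, formula (4) gives
$$
q(d\tau)=-2+2+\ell=\ell .
$$
Let $\beta$ be the sum of the first two terms of (6). The function $\ell$ depends only on $z$ and satisfies $\ell_{z\bar z}=-\ell$, so
$$
i\partial\bar\partial\beta=-\ell\,V .
$$
When we add (3), the two multiples of $V$ cancel. With $P=\partial\tau$ and $Q=\bar\partial\tau$, what remains is
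$$
i\partial\bar\partial\Omega=-\partial Q\wedge\bar\tau-\tau\wedge\partial\bar P .
$$
The product of the right side with $\tau\wedge\bar\tau$ is zero. Its product with $\beta$ is also zero, because $\partial Q\wedge\beta$ and $\partial\bar P\wedge\beta$ are $5$-forms on the real four-dimensional torus $T$. Thus $\partial\bar\partial\Omega\wedge\Omega=0$. $\square$

**Remarks.**

1. No invariant metric for these complex structures is first Gauduchon. By completing the square, such a metric is a constant form on $T$ plus $s\,i\tau\wedge\bar\tau$, where $s>0$ is constant and $\tau-\phi^3$ is a constant form on $T$. Then $i\partial\bar\partial\Omega\wedge\Omega=-2sV\wedge\Omega\ne0$.

2. Steps 2 and 3 apply whenever $q(d\phi^3)<0$, after rescaling $\phi^3$. In particular, they give explicit metrics for all the structures $J_t$, $0<t<1$, of [FU, Example 3.7], where $q(d\phi^3)=2-2/t$.

## 4. Sasakian products and circle bundles

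The calculation in this section is essentially the one made for torus bundles over Kähler manifolds in [FGV, Proposition 3.1].

**Proposition.** *Let $\Omega=\Phi+i\tau\wedge\bar\tau$ be a Hermitian metric in dimension $n\ge3$. Suppose that $\Phi$ is closed, $\tau$ has type $(1,0)$, and $Q=d\tau$ has type $(1,1)$. Suppose also that some $J$-invariant field of real $2$-planes lies in the kernels of both $\Phi$ and $Q$. Then*
$$
\Omega\text{ is first Gauduchon}\iff\Omega\text{ is astheno-Kähler}\iff\Psi:=Q\wedge\bar Q\wedge\Phi^{n-3}=0 .
$$

*Proof.* We have $\Omega^k=\Phi^k+k\Phi^{k-1}\wedge i\tau\wedge\bar\tau$. Since $P=0$ and $\partial Q=0$, formula (3) gives $i\partial\bar\partial\Omega^k=-k\,Q\wedge\bar Q\wedge\Phi^{k-1}$. The top-degree form $\Psi\wedge\Phi$ has a nonzero kernel, so it vanishes. Hence
$$
i\partial\bar\partial\Omega^{n-2}=-(n-2)\Psi,\qquad
i\partial\bar\partial\Omega\wedge\Omega^{n-2}=-(n-2)\Psi\wedge i\tau\wedge\bar\tau .
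$$
On the given planes, $i\tau\wedge\bar\tau=\Omega$ is nonzero. So contracting the last form with a basis of such a plane gives a nonzero multiple of $\Psi$. $\square$

**Sasakian products ([FU, Theorem 4.1]).** For $j=1,2$, let $M_j$ be Sasakian of dimension $2n_j+1$, with $d\eta_j=\Phi_j$, and let $n=n_1+n_2+1\ge3$. Tsukada's complex structure on $M_1\times M_2$, with real parameters $a$ and $b\ne0$, agrees with the given structures on the contact distributions. It preserves the plane spanned by the Reeb fields and makes $\eta_1+(a+ib)\eta_2$ a $(1,0)$-form.

For $t/b>0$, the Proposition applies to $\Omega=\Phi_1+\Phi_2+t\,\eta_1\wedge\eta_2$, with this plane field and
$$
\Phi=\Phi_1+\Phi_2,\qquad \tau=\sqrt{t/(2b)}\,\big(\eta_1+(a+ib)\eta_2\big).
$$
Since $\Phi_j^{n_j+1}=0$, the binomial theorem gives
$$
\Psi=\frac{t}{2b}\,\frac{(n-3)!}{n_1!\,n_2!}\Big[n_1(n_1-1)+2an_1n_2+(a^2+b^2)n_2(n_2-1)\Big]\Phi_1^{n_1}\wedge\Phi_2^{n_2}.
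$$
So $\Omega$ is first Gauduchon if and only if it is astheno-Kähler, if and only if the bracket vanishes.

**Circle bundles ([FU, Theorem 4.4]).** Let $(N^{2n-1},\varphi,\xi,\eta,g)$, $n\ge3$, be quasi-Sasakian with closed fundamental form $\Phi$. Take a circle bundle over $N$ with connection form $\theta$ and metric $g+\theta\otimes\theta$. Let $J$ act as $\varphi$ on the horizontal lift of $\ker\eta$, and send the vertical generator $U$ to the horizontal lift of $\xi$. Assume, as in [FU], that the curvature $F=d\theta$ is $J$-invariant, so that $J$ is integrable.

The fundamental form is $\Phi+i\tau\wedge\bar\tau$ with $\tau=(\theta+i\eta)/\sqrt2$. By normality, $d\eta$ is $J$-invariant. The forms $\Phi$, $F$ and $d\eta$ are thus $J$-invariant and pulled back from $N$, so $U$ and $JU$ lie in their kernels. The Proposition shows that the metric is first Gauduchon if and only if
$$
(d\eta\wedge d\eta+F\wedge F)\wedge\Phi^{n-3}=0 .
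$$
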